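\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A direct proof of the variance order between marginal and
pseudo-marginal Markov chain Monte Carlo algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrieu and Vihola [\emph{Ann.\ Appl.\ Probab.} \textbf{25} (2015)
1030--1077] proved that a pseudo-marginal algorithm never has a smaller
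asymptotic variance than its marginal algorithm, and gave a lower bound on the
excess. We prove both statements by applying the inequality $S^2\ge(2S-R)R$ to
the ergodic sum $S$ and an explicit sum $R$ whose conditional expectations
telescope. The proof uses no auxiliary kernel, no resolvent of the
pseudo-marginal kernel, no variational formula and no spectral theory. It
covers all square-integrable functions, including those of infinite asymptotic
variance, and gives a bound at every sample size.
\end{abstract}

\section{Introduction}

Let $\pi$ be a probability distribution on a measurable space
$(\X,\mathcal{B}(\X))$, and let $q$ be a proposal kernel. The
\emph{marginal algorithm} for sampling from $\pi$ is the Metropolis--Hastings
chain with kernel
\[
P(x,\ud y):=q(x,\ud y)\min\{1,r(x,y)\}+\rho(x)\delta_x(\ud y),
\qquad
r(x,y):=\frac{\pi(\ud y)q(y,\ud x)}{\pi(\ud x)q(x,\ud y)}.
\]
Here $\rho(x)$ is the rejection probability. As in \cite{tierney}, the ratio
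$r$ is set to zero outside a symmetric set on which its numerator and
denominator are equivalent measures, and off which they are mutually singular.

When the density of $\pi$ cannot be evaluated, one may substitute a nonnegative
unbiased estimate for it \cite{beaumont,andrieu-roberts}. The ratio of the
estimate to the true value at $x$ is called the weight. Its law is given by a
probability kernel $Q_x$ from $\X$ to $[0,\infty)$ with
$\int w\,Q_x(\ud w)=1$. The resulting \emph{pseudo-marginal algorithm} moves on
$\X\times(0,\infty)$ according to
\[
\tP(x,w;\ud y,\ud u):=q(x,\ud y)Q_y(\ud u)\min\Bigl\{1,r(x,y)\frac uw\Bigr\}
+\tilde\rho(x,w)\delta_{x,w}(\ud y,\ud u),
\]
where $\tilde\rho$ is again the rejection probability. Both kernels are of
Metropolis--Hastings type, so $P$ is reversible with respect to $\pi$, and
$\tP$ with respect to
\[
\tilde\pi(\ud x,\ud w):=\pi(\ud x)Q_x(\ud w)w,
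\]
whose first marginal is $\pi$.

Andrieu and Vihola \cite[Theorem~7]{av15} showed that every $f\in L^2(\pi)$ has
at least as large an asymptotic variance under $\tP$ as under $P$, and bounded
the difference from below. Our purpose is to give a simpler proof of this
result, which is Theorem~\ref{thm:order} below.

\subsection*{Earlier proofs}

The theorem does not follow from the order of Peskun and Tierney
\cite{peskun,tierney}, because the acceptance probabilities are ordered only
after the weights have been integrated out. The proof in \cite{av15} lifts $P$
to an auxiliary kernel $\bar P$ on the extended space, interpolates between
$\bar P$ and $\tP$, and differentiates the resolvent twice along the
interpolation.

The simplest proof that we know of is the one indicated later by the same
authors \cite[Lemma~16 and Theorem~17]{av16}, following
\cite{caracciolo}; see also \cite{sherlock,franks-vihola}. It has two stages.
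First, the spectral theorem identifies each asymptotic variance with a limit of
quadratic forms in a resolvent. Second, the two resolvents are compared by
Bellman's formula
$\ip{f}{A^{-1}f}=\sup_h\{2\ip fh-\ip h{Ah}\}$ for positive self-adjoint $A$.

\subsection*{A finite-sample argument}

In Section~\ref{sec:order} we work directly with the sum
$S=f(Z_1)+\dots+f(Z_n)$ along the stationary pseudo-marginal chain $(Z_k)$. For
a function $\phi$, consider
\[
R=\phi(Z_1)+\sum_{k=2}^{n-1}(\phi-\tP\phi)(Z_k)+\phi(Z_n).
\]
The conditional expectation of $R$ given $Z_j$ is the same function of $Z_j$
for every $j$ (Lemma~\ref{lem:telescope}). Hence the lower bound
$\E[(2S-R)R]$ for $\E S^2$ is a single inner product involving only one step of
$\tP$. Expanding it gives the theorem in a finite-sample form
(Proposition~\ref{prop:finite}). Thus the pseudo-marginal variance never has to
be represented by an operator, and the excess term comes out of the same
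calculation as the order. Section~\ref{sec:finite}, which the proof does not
need, interprets the finite-sample bound.

Several ingredients are borrowed. The comparison of acceptance probabilities
and the test function $\phi_\lambda$ come from \cite{av15}. Completing a square
is also the idea behind Bellman's formula, although here the square is one of
random variables. The terms $\phi-\tP\phi$ are Henderson's control variates
\cite{henderson}, and their asymptotic covariance with an ergodic sum of a
reversible chain, which is the limiting form of Lemma~\ref{lem:telescope}, is
used by Dellaportas and Kontoyiannis \cite{dk}. The two end terms, which make
that covariance formula exact, imitate the classical weights
$1,1-a,\dots,1-a,1$ of the best linear unbiased estimator of the mean of a
first-order autoregression with coefficient $a$ (e.g., \cite{fishman}).

\section{Ordering of the asymptotic variances}\label{sec:order}

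Let $\Pi$ be a Markov kernel reversible with respect to a probability measure
$\mu$, and let $(Z_k)_{k\ge1}$ be its stationary chain. We write
$\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$.
Since $(Z_j,Z_k)$ and $(Z_k,Z_j)$ have the same law,
\begin{equation}\label{eq:two-sided}
\E[h(Z_k)\mid Z_j]=\Pi^{|k-j|}h(Z_j)
\qquad\text{for all $h\in L^2(\mu)$ and $j,k\ge1$.}
\end{equation}
In particular $\|\Pi h\|\le\|h\|$. A function of $x$ will also be regarded as a
function of $(x,w)$. For such functions the inner products of $L^2(\pi)$ and
$L^2(\tilde\pi)$ agree.

For measurable $g\colon\X^2\to[0,\infty)$, define
\begin{align*}
\Delta_P(g)&:=\int\pi(\ud x)q(x,\ud y)\min\{1,r(x,y)\}\,g(x,y),\\
\Delta_{\tP}(g)&:=\int\tilde\pi(\ud x,\ud w)q(x,\ud y)Q_y(\ud u)
\min\Bigl\{1,r(x,y)\frac uw\Bigr\}\,g(x,y).
\end{align*}
The first of these equals the quantity denoted by $\Delta_{\bar P}(g)$ in
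\cite{av15}. The following lemma is the only step specific to pseudo-marginal
algorithms.

\begin{lemma}\label{lem:one-step}
If $\phi\in L^2(\pi)$ and $g(x,y)=[\phi(x)-\phi(y)]^2$, then
\[
2\ip{\phi}{\tP\phi-P\phi}=\Delta_P(g)-\Delta_{\tP}(g)\ge0.
\]
\end{lemma}

\begin{proof}
A rejection leaves $\phi$ unchanged, so $\Delta_\Pi(g)$ is the mean squared
increment of $\phi$ at stationarity, namely
$2\|\phi\|^2-2\ip{\phi}{\Pi\phi}$, for both $\Pi=P$ and $\Pi=\tP$. This gives
the equality. The inequality holds because the mean of a minimum is at most the
minimum of the means:
\[
\iint Q_x(\ud w)Q_y(\ud u)\min\{w,r(x,y)u\}\le\min\{1,r(x,y)\}.\qedhere
\]
\end{proof}

The next lemma holds for any stationary reversible chain.

\begin{lemma}\label{lem:telescope}
For $n\ge2$ and $\phi\in L^2(\mu)$, let
\[
R:=\Pi\phi(Z_1)+\sum_{k=1}^n(\phi-\Pi\phi)(Z_k)+\Pi\phi(Z_n).
\]
Then, for all $h_1,\dots,h_n\in L^2(\mu)$,
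\[
\E\Bigl[R\sum_{j=1}^nh_j(Z_j)\Bigr]=\ip{h_1+\dots+h_n}{\phi+\Pi\phi}.
\]
\end{lemma}

\begin{proof}
Fix $j\in\{1,\dots,n\}$ and split the sum in $R$ into $k\le j$ and $k>j$. By
\eqref{eq:two-sided}, $\E[R\mid Z_j]$ is the value at $Z_j$ of
\[
\Bigl[\Pi^j\phi+\sum_{i=0}^{j-1}(\Pi^i\phi-\Pi^{i+1}\phi)\Bigr]
+\Bigl[\sum_{i=1}^{n-j}(\Pi^i\phi-\Pi^{i+1}\phi)+\Pi^{n-j+1}\phi\Bigr]
=\phi+\Pi\phi.
\]
Multiply by $h_j(Z_j)$, take expectations and sum over $j$.
\end{proof}

\begin{definition}\label{def:var}
For $f\in L^2(\mu)$, put
\[
\var_n(f,\Pi):=\frac1n\E\Bigl(\sum_{k=1}^n[f(Z_k)-\mu(f)]\Bigr)^2.
\]
The \emph{asymptotic variance} is
$\var(f,\Pi):=\lim_{n\to\infty}\var_n(f,\Pi)\in[0,\infty]$.
\end{definition}

The limit is known to exist for every reversible chain;
Appendix~\ref{app:limit} gives an elementary proof.

From now on fix $f\in L^2(\pi)$, and for $\lambda\in[0,1)$ let
\[
\phi_\lambda:=\sum_{k=0}^\infty\lambda^k[P^kf-\pi(f)],\qquad
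g_\lambda(x,y):=[\phi_\lambda(x)-\phi_\lambda(y)]^2,\qquad
D_\lambda:=\Delta_P(g_\lambda)-\Delta_{\tP}(g_\lambda).
\]
The series converges in $L^2(\pi)$, and $0\le D_\lambda<\infty$ by
Lemma~\ref{lem:one-step}. Adding a constant to $f$ changes neither these
quantities nor the variances, so we assume that $\pi(f)=0$. Then
\begin{equation}\label{eq:phi}
\phi_\lambda=f+\lambda P\phi_\lambda.
\end{equation}

\begin{proposition}\label{prop:finite}
For $n\ge2$ and $\lambda=1-2/n$,
\[
\var_n(f,\tP)\ge\ip{f}{\phi_\lambda+P\phi_\lambda}
+\Bigl(1-\frac1n\Bigr)D_\lambda.
\]
\end{proposition}

\begin{proof}
Write $\phi:=\phi_\lambda$ and $\psi:=\tP\phi-P\phi$. Let $R$ be as in
Lemma~\ref{lem:telescope} with $\Pi=\tP$, and let $S:=\sum_{k=1}^nf(Z_k)$. Both
have the form $\sum_jh_j(Z_j)$. For $S$ the functions $h_j$ add up to $nf$. For
$R$, by \eqref{eq:phi}, they add up to
\[
n(\phi-\tP\phi)+2\tP\phi=n(\phi-\lambda\tP\phi)=n(f-\lambda\psi).
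\]
For $2S-R$ they therefore add up to $n(f+\lambda\psi)$. Since
$S^2\ge(2S-R)R$, Lemma~\ref{lem:telescope} gives
\begin{align*}
\frac1n\E S^2
&\ge\ip{f+\lambda\psi}{\phi+P\phi+\psi}\\
&=\ip{f}{\phi+P\phi}+\ip{f+\lambda P\phi+\lambda\phi}{\psi}
+\lambda\|\psi\|^2.
\end{align*}
The last term is nonnegative. The middle term is $(1+\lambda)\ip\phi\psi$ by
\eqref{eq:phi}, and this equals $(1-1/n)D_\lambda$ by
Lemma~\ref{lem:one-step}.
\end{proof}

It remains to let $n$ tend to infinity.

\begin{theorem}[{\cite[Theorem~7]{av15}}]\label{thm:order}
For every measurable $f\colon\X\to\R$ with $\pi(f^2)<\infty$,
\begin{enumerate}
\item[\textup{(i)}] $\var(f,\tP)\ge\var(f,P)$;
\item[\textup{(ii)}]
$\displaystyle\var(f,\tP)\ge\var(f,P)
+\liminf_{\lambda\to1-}\bigl[\Delta_P(g_\lambda)-\Delta_{\tP}(g_\lambda)\bigr]$.
\end{enumerate}
All terms take values in $[0,\infty]$.
\end{theorem}

\begin{proof}
We identify the limit of the first term in Proposition~\ref{prop:finite} by the
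usual passage from Ces\`aro to Abel means. With $c_k:=\ip{f}{P^kf}$ we have
$|c_k|\le c_0$ and
\begin{equation}\label{eq:expand}
m\var_m(f,P)=mc_0+2\sum_{k=1}^{m-1}(m-k)c_k.
\end{equation}
Because $\sum_{m>k}(m-k)\lambda^{m-1}=\lambda^k(1-\lambda)^{-2}$, it follows
that
\[
\sum_{m=1}^\infty(1-\lambda)^2m\lambda^{m-1}\var_m(f,P)
=c_0+2\sum_{k=1}^\infty\lambda^kc_k
=c_0+2\lambda\ip{f}{P\phi_\lambda}.
\]
The coefficients $(1-\lambda)^2m\lambda^{m-1}$ are nonnegative and sum to one,
and each tends to zero as $\lambda\to1-$. The left-hand side thus tends to
$\var(f,P)$, whether this is finite or not. Hence
$2\ip{f}{P\phi_\lambda}\to\var(f,P)-c_0$, and by \eqref{eq:phi},
\[
\ip{f}{\phi_\lambda+P\phi_\lambda}
=c_0+(1+\lambda)\ip{f}{P\phi_\lambda}\longrightarrow\var(f,P).
\]
Letting $n\to\infty$ in Proposition~\ref{prop:finite} now proves (ii), since
$\liminf_nD_{1-2/n}\ge\liminf_{\lambda\to1-}D_\lambda$. Part (i) follows
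because $D_\lambda\ge0$.
\end{proof}

\section{Ordering at a fixed sample size}\label{sec:finite}

The first term in Proposition~\ref{prop:finite} is itself a variance under the
marginal chain. For $f\in L^2(\mu)$ with $\mu(f)=0$, let
\[
\var_n^*(f,\Pi):=\inf\Bigl\{\frac1n\E\Bigl(\sum_{k=1}^nh_k(Z_k)\Bigr)^2:
h_k\in L^2(\mu),\ h_1+\dots+h_n=nf\Bigr\}.
\]
This is the smallest normalised variance obtainable by redistributing $f$ among
the $n$ observations. The ergodic average corresponds to $h_k=f$.

\begin{corollary}\label{cor:finite}
For $n\ge2$ and $\lambda=1-2/n$, we have
$\var_n^*(f,P)=\ip{f}{\phi_\lambda+P\phi_\lambda}$ and
\[
\var_n^*(f,\tP)\ge\var_n^*(f,P)+\Bigl(1-\frac1n\Bigr)D_\lambda.
\]
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:finite} applies to any $S=\sum_kh_k(Z_k)$
with $\sum_kh_k=nf$, so it bounds $\var_n^*(f,\tP)$. With $P$ in place of
$\tP$, we have $\psi=0$, and the same proof gives
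$\var_n^*(f,P)\ge\ip{f}{\phi_\lambda+P\phi_\lambda}$. In that case $S=R$ is
admissible and attains the bound.
\end{proof}

The ergodic averages themselves need not be ordered at a fixed sample size.

\begin{example}
Let $\pi$ be uniform on the path $\{1,2,3\}$. Let $q$ move to each neighbour
with probability $1/2$ and stay put otherwise, so that $P=q$. Take
$Q_1=(\delta_0+\delta_2)/2$ and $Q_2=Q_3=\delta_1$. At stationarity the weight
is a function of $x$, and $\tP$ differs from $P$ in that the moves between $1$
and $2$ have probability $1/4$. For $f=(-1,-2,3)$, the autocovariances at lags
$0,1,2$ are $(14/3,\,1/3,\,7/6)$ under $P$ and $(14/3,\,5/12,\,19/24)$ under
$\tP$. Therefore
\[
\var_3(f,\tP)=\frac{23}{4}<\frac{53}{9}=\var_3(f,P).
\]
\end{example}

\section{Concluding remarks}

We made no assumption of irreducibility or aperiodicity, and the weights need
only have mean one. Apart from reversibility and the marginal property of
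$\tilde\pi$, the order rests on the inequality
$\ip{\phi}{\tP\phi}\ge\ip{\phi}{P\phi}$ for $\phi\in L^2(\pi)$. With
$D_\lambda:=2\ip{\phi_\lambda}{(\tP-P)\phi_\lambda}$, Theorem~\ref{thm:order}
and Corollary~\ref{cor:finite} therefore hold for any pair of reversible
kernels related in this way. When there is no auxiliary variable, this includes
the theorem of Peskun and Tierney \cite{peskun,tierney}.

\appendix
\section{A lemma for Section~\ref{sec:order}}\label{app:limit}

The following fact justifies Definition~\ref{def:var}. It is usually derived
from the spectral theorem (e.g., \cite{kipnis-varadhan,tierney}). We instead
group adjacent autocovariances, in the spirit of \cite{geyer}.

\begin{lemma}
If $\Pi$ is reversible with respect to $\mu$ and $f\in L^2(\mu)$, then
$\var_n(f,\Pi)$ converges in $[0,\infty]$.
\end{lemma}

\begin{proof}
Assume $\mu(f)=0$, and put $a_n:=n\var_n(f,\Pi)$ and $c_k:=\ip{f}{\Pi^kf}$. The
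expansion \eqref{eq:expand}, with $\Pi$ in place of $P$, gives
$a_{n+1}-2a_n+a_{n-1}=2c_n$ for $n\ge2$. As $\Pi$ is self-adjoint, for $m\ge1$
we get
\[
a_{2m+3}-2a_{2m+1}+a_{2m-1}=2(c_{2m}+2c_{2m+1}+c_{2m+2})
=2\|\Pi^mf+\Pi^{m+1}f\|^2\ge0.
\]
The nonnegative sequence $(a_{2m+1})_{m\ge0}$ thus has nondecreasing
increments, so $a_n/n$ converges in $[0,\infty]$ along odd $n$. The limit along
even $n$ is the same, because $|\sqrt{a_{n+1}}-\sqrt{a_n}|\le\|f\|$ by the
triangle inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andrieu-roberts}
Andrieu, C. and Roberts, G.~O. (2009).
The pseudo-marginal approach for efficient Monte Carlo computations.
\emph{Ann. Statist.} \textbf{37} 697--725.

\bibitem{av15}
Andrieu, C. and Vihola, M. (2015).
Convergence properties of pseudo-marginal Markov chain Monte Carlo algorithms.
\emph{Ann. Appl. Probab.} \textbf{25} 1030--1077. arXiv:1210.1484.

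\bibitem{av16}
Andrieu, C. and Vihola, M. (2016).
Establishing some order amongst exact approximations of MCMCs.
\emph{Ann. Appl. Probab.} \textbf{26} 2661--2696. arXiv:1404.6909.

\bibitem{beaumont}
Beaumont, M.~A. (2003).
Estimation of population growth or decline in genetically monitored
populations. \emph{Genetics} \textbf{164} 1139--1160.

\bibitem{caracciolo}
Caracciolo, S., Pelissetto, A. and Sokal, A.~D. (1990).
Nonlocal Monte Carlo algorithm for self-avoiding walks with fixed endpoints.
\emph{J. Stat. Phys.} \textbf{60} 1--53.

\bibitem{dk}
Dellaportas, P. and Kontoyiannis, I. (2010).
Control variates for reversible MCMC samplers. arXiv:1008.1355.

\bibitem{fishman}
Fishman, G.~S. (1970).
Estimation of the mean of a wide-sense stationary autoregressive sequence.
Paper P-4358, RAND Corporation, Santa Monica, CA.

\bibitem{franks-vihola}
Franks, J. and Vihola, M. (2017).
Importance sampling correction versus standard averages of reversible MCMCs in
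terms of the asymptotic variance. arXiv:1706.09873.

\bibitem{geyer}
Geyer, C.~J. (1992).
Practical Markov chain Monte Carlo.
\emph{Statist. Sci.} \textbf{7} 473--483.

\bibitem{henderson}
Henderson, S.~G. (1997).
Variance reduction via an approximating Markov process.
Ph.D. thesis, Stanford University.

\bibitem{kipnis-varadhan}
Kipnis, C. and Varadhan, S.~R.~S. (1986).
Central limit theorem for additive functionals of reversible Markov processes
and applications to simple exclusions.
\emph{Comm. Math. Phys.} \textbf{104} 1--19.

\bibitem{peskun}
Peskun, P.~H. (1973).
Optimum Monte-Carlo sampling using Markov chains.
\emph{Biometrika} \textbf{60} 607--612.

\bibitem{sherlock}
Sherlock, C. (2018).
Reversible Markov chains: variational representations and ordering.
arXiv:1809.01903.

\bibitem{tierney}
Tierney, L. (1998).
A note on Metropolis--Hastings kernels for general state spaces.
\emph{Ann. Appl. Probab.} \textbf{8} 1--9.

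\end{thebibliography}
\end{document}
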